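# Jensen's inequality in finite subdiagonal algebras with a sharp remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayak proved that $\tau f(|\Phi(A)|)\le\tau f(|A|)$ for every $A$ in a finite subdiagonal algebra, when $f$ is increasing and $f\circ\exp$ is convex. We prove a stronger inequality with an explicit remainder, a weighted $L^2$-norm of $A-\Phi(A)$. We characterize the smooth functions for which the largest possible weight is allowed, and we remove the invertibility hypothesis from the equality case. We then prove
$$\|\Phi(A)\|_p^2+c_p\|A-\Phi(A)\|_p^2\le\|A\|_p^2\qquad(0<p\le2)$$
with the best constant $c_p=\min\{p/2,\,2^{1-2/p}\}$. For $2\le p<\infty$ we prove the reverse inequality with the best constant $p/2$.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A weak\* closed unital subalgebra $\mathfrak A\subset\mathcal M$ is a *finite subdiagonal algebra* [2] if $\mathfrak A+\mathfrak A^*$ is weak\* dense in $\mathcal M$ and the $\tau$-preserving conditional expectation $\Phi$ onto $\mathfrak A\cap\mathfrak A^*$ is multiplicative on $\mathfrak A$. Standard examples are the upper triangular matrices, and $H^\infty(\mathbb T)\bar\otimes\mathcal M$ with $\Phi(g)=g(0)$. Throughout,
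$$A\in\mathfrak A,\qquad D=\Phi(A),\qquad N=A-D,\qquad \|Y\|_p=(\tau|Y|^p)^{1/p}.$$

Call $F:[0,\infty)\to\mathbb R$ *admissible* if it is continuous and nondecreasing and $F\circ\exp$ is convex. Then $(xF')'$ is a positive measure on $(0,\infty)$. Admissibility of $F$ is equivalent to that of $f(s)=F(s^2)$. For any continuous $F$ put
$$J_A(F)=\tau F(A^*A)-\tau F(D^*D).$$

### Previously known results

Labuschagne [8], answering a question of Arveson [2], proved
$$\tau\log|D|\le\tau\log|A|. \tag{1}$$
The maximality assumed in [8] is automatic by Exel [4]. Bekjan and Xu [3] proved $\|D\|_p\le\|A\|_p$ for $p<1$. Nayak [11] proved that $J_A(F)\ge0$ for every admissible $F$. He also showed that equality forces $A=D$ if $F\circ\exp$ is strictly convex and $A$ is invertible.

The best results with a remainder that I know of are the following.

* Ricard and Xu [13] proved, for arbitrary conditional expectations, that $\|D\|_p^2+(p-1)\|N\|_p^2\le\|A\|_p^2$ for $1<p\le2$, with the reverse inequality for $2<p<\infty$.
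* For analytic functions $g$ on the disc with values in a noncommutative $L^p$-space, $0<p\le2$, Q. Xu proved that there is some $\delta_p>0$ with
$$\|g(0)\|_p^2+\delta_p\|g-g(0)\|_{H^p}^2\le\|g\|_{H^p}^2; \tag{2}$$
see [12, §2]. The case $p=1$, with $\delta_1=1/2$, is due to Haagerup and Pisier [6].
* For scalar polynomials of degree one, the best constant in (2) is $p/2$, as conjectured by Davis, Garling and Tomczak-Jaegermann; see [9].

### New results

For $a,d\in\mathcal M_+$, let $L_aY=aY$ and $R_dY=Yd$. These are commuting positive operators on $L^2(\mathcal M)$, whose inner product is $\langle Y,Z\rangle=\tau(Z^*Y)$. For a continuous real function $\kappa$ on $[0,\infty)$, define
$$Q_A(\kappa)=\int_0^1\big\langle\kappa\big(tL_{AA^*}+(1-t)R_{D^*D}\big)N,N\big\rangle\,dt .$$
Thus $Q_A(\kappa)\ge0$ if $\kappa\ge0$, and $Q_A(1)=\|N\|_2^2$. Put also
$$\Gamma\kappa=x^2\kappa''+3x\kappa',\qquad \xi(x)=\tau\log^+(A^*A/x)-\tau\log^+(D^*D/x)\quad(x>0).$$
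The function $\xi$ is continuous and integrable, and it vanishes for $x\ge\|A\|^2$.

**Theorem A.**

(i) *There is a Borel function $\eta$ with $0\le\eta\le\xi$, positive wherever $\xi$ is positive, such that*
$$Q_A(\kappa)=\int_0^\infty\kappa\,\xi\,dx+2\int_0^\infty(\Gamma\kappa)\,\eta\,dx\qquad\text{for all }\kappa\in C^2[0,\infty). \tag{3}$$

(ii) *Let $F$ be admissible and $\kappa\in C^2[0,\infty)$. If $(xF')'\ge\kappa+2(\Gamma\kappa)_+$ as measures on $(0,\|A\|^2)$, then*
$$\tau F(A^*A)\ \ge\ \tau F(D^*D)+Q_A(\kappa). \tag{4}$$

(iii) *Let $F\in C^4[0,\infty)$ be real. If (4) holds for all $\mathfrak A$ and $A$, then $\kappa\le(xF')'$. For the largest weight $\kappa=(xF')'$, inequality (4) holds for all $\mathfrak A$ and $A$ if and only if $\Gamma\kappa\le0$. Its reverse holds for all $\mathfrak A$ and $A$ if and only if $\Gamma\kappa\ge0$.*

(iv) *If $F$ is admissible and $F\circ\exp$ is strictly convex, then $J_A(F)=0$ if and only if $A=D$. No invertibility is needed.*

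Nayak's inequality is the case $\kappa=0$ of (ii). For an example with a remainder, take $F(x)=\log(1+x)$ and $\kappa=(1+x)^{-2}$. Then $\Gamma\kappa=-6x(1+x)^{-4}\le0$, and (4) reads
$$\tau\log(1+A^*A)\ge\tau\log(1+D^*D)+\big\|(1+AA^*)^{-1/2}N(1+D^*D)^{-1/2}\big\|_2^2 .$$

**Theorem B.** *Put*
$$c_p=2^{1-2/p}\quad(0<p\le1),\qquad c_p=p/2\quad(1\le p<\infty).$$
*For every finite subdiagonal algebra and every $A$ in $H^p(\mathfrak A)$, the closure of $\mathfrak A$ in $L^p(\mathcal M)$,*
$$\|A\|_p^2\ \ge\ \|\Phi(A)\|_p^2+c_p\|A-\Phi(A)\|_p^2\qquad(0<p\le2), \tag{5}$$
$$\|A\|_p^2\ \le\ \|\Phi(A)\|_p^2+c_p\|A-\Phi(A)\|_p^2\qquad(2\le p<\infty). \tag{6}$$
*For every $p$ the constant is best possible. This is so already for polynomials of degree one with $2\times2$ matrix coefficients, and also for upper triangular matrices of unrestricted size.*

On subdiagonal algebras this strictly improves the Ricard–Xu constant for every $p\in(1,\infty)\setminus\{2\}$. It also determines the best constant in Xu's theorem.

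**Corollary C.** *Let $0<p\le2$.*

(a) *The largest $\delta_p$ for which (2) holds for all semifinite von Neumann algebras is $c_p$.*

(b) *If a matrix $T$ has Schur form $\Lambda+N$, with $\Lambda$ diagonal and $N$ strictly upper triangular, then $c_p\|N\|_p^2\le\|T\|_p^2-\|\Lambda\|_p^2$. The constant is the best one independent of the dimension.*

Since $2^{1-2/p}<p/2$ for $p<1$, the scalar constant $p/2$ for polynomials of degree one remains valid for matrix coefficients exactly when $p\ge1$.

### Method and tools

We represent $\xi$ as the circular mean of a nonnegative function $U$ on $\mathbb C$. The function $\eta$ is the circular mean of $U\cos^2\theta$.

The function $U$ comes from an angular average of logarithmic determinants. Long [10] used such an average for the linear pencil $T-w$ of a finite matrix, together with Heinävaara's tracial joint spectral measure. He obtained sharp inequalities between real and imaginary parts, and a quantitative Weyl comparison involving the Hilbert–Schmidt departure from normality. Here we use a quadratic pencil, which detects singular values, and we work in any finite von Neumann algebra. Lemma 1 rests on the support theorem for the Weyl calculus [1], whose short proof we include.

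We use the standard properties of $\tau\log|Y|\in[-\infty,\infty)$, the logarithm of the Fuglede–Kadison determinant. It is additive on products, invariant under adjoints, and upper semicontinuous in norm. We also use that $Y^*Y$ and $YY^*$ have the same distribution, and Hölder's inequality for all positive exponents [5]. The only result on subdiagonal algebras that we need is (1).

## 2. A mean value formula for quadratic pencils

In this section $\operatorname{Tr}$ is a faithful normal finite trace on a von Neumann algebra. The elements $P,X$ are self-adjoint, and we assume that
$$M(w)=P+wX+w^2$$
is positive for every real $w$. For scalars $P=a$ and $X=b$, this means that $(a,b)$ lies in
$$\Pi=\{(a,b)\in\mathbb R^2:\ b^2\le4a\}.$$

**Lemma 1.** *Let $(s,h)\mapsto\ell_s(h)$ be Borel on $\mathbb R^2$ and continuous in $h$ for almost every $s$. Suppose that*
$$\int_{\mathbb R}\ \sup_{|h|\le C(1+|s|)}|\ell_s(h)|\,ds<\infty\qquad\text{for every }C>0. \tag{7}$$
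*Let $\phi\in C(\mathbb R)$. If $\int\ell_s(a+sb)\,ds=\phi(a)$ for all $(a,b)\in\Pi$, then*
$$\int_{\mathbb R}\operatorname{Tr}\ell_s(P+sX)\,ds=\operatorname{Tr}\phi(P).$$

*Proof.* The set $\Omega=\{(\omega(P),\omega(X)):\omega\text{ a state}\}$ is compact, convex and contained in $\Pi$. The function $E(u,v)=\operatorname{Tr}e^{-i(uP+vX)}$ is entire on $\mathbb C^2$. Since $\|e^Y\|\le\exp(\max\operatorname{spec}\operatorname{Re}Y)$, we have
$$|E(u,v)|\le\operatorname{Tr}(1)\exp\Big(\max_{(a,b)\in\Omega}(a\operatorname{Im}u+b\operatorname{Im}v)\Big).$$
By the Paley–Wiener–Schwartz theorem [7, Theorem 7.3.1], $E$ is the Fourier transform of a distribution $\mathcal W$ supported in $\Omega$.

For $\varepsilon>0$, the compact set $\Omega+(\varepsilon,0)$ lies in the interior of $\Pi$. So there is a smooth probability density $\chi$, supported within distance $2\varepsilon$ of the origin, with $\Omega+\operatorname{supp}\chi\subset\Pi$. Then $k=\mathcal W*\chi$ is smooth and has compact support in $\Pi$.

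For every real $s$ and every continuous $\ell$,
$$\iint\ell(a+sb)\,k(a,b)\,da\,db=\iint\operatorname{Tr}\ell(P+sX+a+sb)\,\chi(a,b)\,da\,db. \tag{8}$$
Indeed, each side integrates $\ell$ against a compactly supported measure on $\mathbb R$, and both measures have Fourier transform $u\mapsto E(u,su)\hat\chi(u,su)$.

Take $\ell=\ell_s$ in (8) and integrate in $s$. Fubini's theorem applies by (7). The left side becomes $\iint\phi(a)k(a,b)\,da\,db$, which we evaluate by (8) with $s=0$. This gives
$$\iint\operatorname{Tr}\phi(P+a)\,\chi\,da\,db=\iint\Big(\int\operatorname{Tr}\ell_s(P+sX+a+sb)\,ds\Big)\chi\,da\,db .$$
The inner integral is continuous in $(a,b)$, by (7) and dominated convergence. Let $\varepsilon\to0$. ∎

Define
$$V(w)=\frac1{2\pi}\int_0^{2\pi}\operatorname{Tr}\log\big|e^{i\beta}M(w)+e^{-i\beta}M(w)^*\big|\,d\beta .$$
This is a Borel function with values in $[-\infty,\infty)$, and it is locally bounded above.

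**Lemma 2.** *For $c\in\mathbb R$ and $r>0$,*
$$\frac1{2\pi}\int_0^{2\pi}V(c+re^{i\theta})\,d\theta=\operatorname{Tr}\log\max\{M(c),r^2\},$$
*where the right side is defined by functional calculus.*

*Proof.* The pencil $r^{-2}M(c+rw)$ satisfies the same hypotheses as $M$. So we may assume $c=0$ and $r=1$. We have $V(\bar w)=V(w)$, and the integrand defining $V$ has period $\pi$. It therefore suffices to average over $0<\theta<\pi$ and $|\beta|<\pi/2$.

Substitute $y=\cos\theta$ and $s=\cos\theta-\sin\theta\tan\beta$. Then
$$e^{i\beta}M(e^{i\theta})+e^{-i\beta}M(e^{i\theta})^*=2\cos\beta\,(P+sX+2sy-1),\qquad d\beta\,d\theta=\frac{ds\,dy}{1-2sy+s^2}.$$
Since $\log|2\cos\beta|$ has mean zero, we obtain
$$\frac1{2\pi}\int_0^{2\pi}V(e^{i\theta})\,d\theta=\int_{\mathbb R}\operatorname{Tr}\ell_s(P+sX)\,ds,\qquad \ell_s(h)=\frac1{\pi^2}\int_{-1}^1\frac{\log|h+2sy-1|}{1-2sy+s^2}\,dy. \tag{9}$$

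We check absolute convergence in (9), together with the hypotheses of Lemma 1. From $1-2sy+s^2\ge\max\{(1-|s|)^2,\,1-y^2\}$ we get
$$\frac1{1-2sy+s^2}\le\rho(s)(1-y^2)^{-2/3},\qquad \rho(s)=\min\big\{\,|1-|s||^{-2/3},\ |1-|s||^{-2}\big\}.$$
The function $(1-y^2)^{-2/3}$ lies in $L^{5/4}(-1,1)$. The map $u\mapsto\log|u+\cdot\,|$ is continuous from $\mathbb R$ into $L^5(-1,1)$, with norm $O(\log(2+|u|))$. Take $u=(h-1)/(2s)$ and apply Hölder's inequality. It follows that $\ell_s$ is continuous for $s\ne0,\pm1$, and that
$$\sup_{|h|\le C(1+|s|)}\int_{-1}^1\frac{\big|\log|h+2sy-1|\big|}{1-2sy+s^2}\,dy\le C'\rho(s)\big(1+|\log|s||\big).$$
The right side is integrable in $s$. This proves (7) and justifies (9).

Now apply (9) to scalars $(a,b)\in\Pi$. In that case $V(w)=\log|a+bw+w^2|$, and both zeros of this polynomial have modulus $\sqrt a$. By Jensen's formula, $\int\ell_s(a+sb)\,ds=\log\max\{a,1\}$. Lemma 1 and (9) finish the proof. ∎

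## 3. Proof of Theorem A

If $F$ is admissible, or if $F\in C^2[0,\infty)$, then
$$F(a)-F(0)=\int_{(0,\infty)}\log^+(a/x)\,d\big(xF'(x)\big)\qquad(a\ge0). \tag{10}$$
For $F\in C^2$ this is an integration by parts. For admissible $F$ it is the usual integral representation of the convex function $F\circ\exp$, whose slope tends to $0$ at $-\infty$. In both cases it follows that
$$J_A(F)=\int_{(0,\infty)}\xi\,d(xF').\qquad\text{In particular,}\quad\int_0^\infty\xi\,dx=\|A\|_2^2-\|D\|_2^2=\|N\|_2^2. \tag{11}$$

### Part (i)

**Step 1: a nonnegative function.** Give $M_2(\mathcal M)$ the trace $\operatorname{Tr}(Y)=\tau(Y_{11})+\tau(Y_{22})$. The algebra $M_2(\mathfrak A)$ is finite subdiagonal for the entrywise expectation. It contains
$$T=\begin{pmatrix}0&A\\-D^*&0\end{pmatrix},\qquad\text{whose expectation is}\qquad T_0=\begin{pmatrix}0&D\\-D^*&0\end{pmatrix}=-T_0^* .$$
Put
$$P=TT^*=\begin{pmatrix}AA^*&0\\0&D^*D\end{pmatrix},\quad X=T+T^*=\begin{pmatrix}0&N\\N^*&0\end{pmatrix},\quad P_0=T_0T_0^*=\begin{pmatrix}DD^*&0\\0&D^*D\end{pmatrix}.$$
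Then $M(w)=(w+T)(w+T^*)$ is positive for real $w$, so Section 2 applies.

Apply (1) first to the function $\zeta\mapsto M(w)+\zeta M(w)^*$ in $H^\infty(\mathbb T)\bar\otimes M_2(\mathcal M)$, and then to $w+T$ and $\bar w+T$ in $M_2(\mathfrak A)$. This gives
$$\begin{aligned}V(w)&\ge\operatorname{Tr}\log|M(w)|=\operatorname{Tr}\log|w+T|+\operatorname{Tr}\log|\bar w+T|\\&\ge\operatorname{Tr}\log|w+T_0|+\operatorname{Tr}\log|\bar w+T_0|=:V_0(w).\end{aligned}$$
The function $V_0$ is finite off the imaginary axis. Define $U=V-V_0$ there, and $U=0$ on that axis. Then $U\ge0$.

**Step 2: its circular means.** The operator $T_0$ is normal, and $|c+T_0|^2=P_0+c^2$ for real $c$. By the spectral theorem and the scalar Jensen formula, the mean of $V_0$ on the circle $|w-c|=r$ is $\operatorname{Tr}\log\max\{P_0+c^2,r^2\}$. Lemma 2 therefore gives, for $c\in\mathbb R$ and $x>0$,
$$\frac1{2\pi}\int_0^{2\pi}U(c+\sqrt x\,e^{i\theta})\,d\theta=\operatorname{Tr}\log^+\frac{P+cX+c^2}{x}-\operatorname{Tr}\log^+\frac{P_0+c^2}{x}. \tag{12}$$
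For $c=0$ the right side is $\xi(x)$. Hence $\xi\ge0$, the function $U$ is integrable on $\mathbb C$, and $U$ vanishes almost everywhere on $|w|>\|A\|$. Define
$$\eta(x)=\frac1{2\pi}\int_0^{2\pi}U(\sqrt x\,e^{i\theta})\cos^2\theta\,d\theta .$$
Then $0\le\eta\le\xi$, and $\eta(x)>0$ whenever $\xi(x)>0$.

**Step 3: moving the centre.** Let $G$ be a real polynomial, and put $\kappa=G''$ and $H=(xG')'$. Multiply (12) by $H(x)$ and integrate in $x$. By (10),
$$\operatorname{Tr}G(P+cX+c^2)-\operatorname{Tr}G(P_0+c^2)=\frac1\pi\int_{\mathbb C}H(|w-c|^2)\,U(w)\,d^2w, \tag{13}$$
where $d^2w$ is area measure. Both sides are polynomials in $c$. We compare their coefficients of $c^2$.

For $n\ge2$, the coefficient of $c^2$ in $\operatorname{Tr}(P+cX)^n$ is
$$\frac n2\sum_{j=0}^{n-2}\operatorname{Tr}(XP^jXP^{n-2-j})=n\sum_{j=0}^{n-2}\tau\big(N^*(AA^*)^jN(D^*D)^{n-2-j}\big)=Q_A\big(n(n-1)x^{n-2}\big).$$
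So the coefficient of $c^2$ on the left of (13) is
$$Q_A(\kappa)+\operatorname{Tr}G'(P)-\operatorname{Tr}G'(P_0)=Q_A(\kappa)+\int(x\kappa)'\,\xi\,dx,$$
where we used (11) for $G'$.

Since $|w-c|^2=|w|^2-2c\operatorname{Re}w+c^2$, the coefficient of $c^2$ on the right of (13) is
$$\int H'\xi\,dx+2\int xH''\eta\,dx .$$
Now $H'=(x\kappa)'+\kappa$ and $xH''=\Gamma\kappa$. This proves (3) for polynomials $\kappa$. Both sides of (3) are continuous for the norm of $C^2[0,\|A\|^2]$, so (3) holds in general.

### Parts (ii) and (iv)

By (3), the bounds $0\le\eta\le\xi$, and (11),
$$Q_A(\kappa)\le\int\big(\kappa+2(\Gamma\kappa)_+\big)\xi\,dx\le\int\xi\,d(xF')=J_A(F).$$
This is (ii).

If $F\circ\exp$ is strictly convex, the measure $d(xF')$ charges every open interval in $(0,\infty)$. Since $\xi$ is continuous and nonnegative, $J_A(F)=0$ forces $\xi=0$. Then $N=0$ by (11). The converse is trivial, so (iv) follows.

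### Part (iii)

Fix $x_0>0$ and consider $A=\sqrt{x_0}+\varepsilon z\in H^\infty(\mathbb T)$, with $0<\varepsilon<\sqrt{x_0}$. By Jensen's formula, $\xi$ vanishes outside
$$I_\varepsilon=\big[(\sqrt{x_0}-\varepsilon)^2,\ (\sqrt{x_0}+\varepsilon)^2\big].$$
By (11), $\int\xi\,dx=\varepsilon^2$. Thus $\varepsilon^{-2}J_A(F)\to(xF')'(x_0)$ as $\varepsilon\to0$. Directly from its definition, $\varepsilon^{-2}Q_A(\kappa)\to\kappa(x_0)$. So the validity of (4) for all $A$ forces $\kappa\le(xF')'$.

Now let $\kappa=(xF')'$. For every $A$, (3) and (11) give
$$J_A(F)-Q_A(\kappa)=-2\int(\Gamma\kappa)\,\eta\,dx .$$
This proves that the two sign conditions are sufficient. In the example above, $\eta$ is supported in $I_\varepsilon$ and has positive integral. If $\Gamma\kappa(x_0)\ne0$, then for small $\varepsilon$ the difference $J_A(F)-Q_A(\kappa)$ is nonzero and has the sign of $-\Gamma\kappa(x_0)$. So the conditions are also necessary. ∎

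## 4. Comparing the remainder with the $L^p$-norm

This section does not involve $\mathfrak A$. Let $a,d\in\mathcal M$ be positive and invertible.

**Lemma 3.** *Let $1\le s<\infty$, $0\le r\le s$ and $2/u=1-r/s$. For $Y\in\mathcal M$,*
$$\langle(L_a+R_d)^rY,Y\rangle\le(\|a\|_s+\|d\|_s)^r\,\|Y\|_u^2 .$$

*Proof.* Put $S=L_a+R_d$ and $C=\|a\|_s+\|d\|_s$. The case $r=0$ is trivial. For $r=s$, apply Minkowski's inequality to the joint spectral measure of $(L_a,R_d)$ at the vector $Y$:
$$\langle S^sY,Y\rangle^{1/s}\le\tau(Y^*a^sY)^{1/s}+\tau(Yd^sY^*)^{1/s}\le C\|Y\|_\infty^{2/s}.$$

Let $0<r<s$. Invertible elements are norm dense in a finite von Neumann algebra. So we may assume that $Y=v|Y|$ is invertible and $\|Y\|_u=1$. The $L^2$-valued function
$$z\mapsto S^{sz/2}\big(v|Y|^{u(1-z)/2}\big)$$
is entire, and it is bounded on $0\le\operatorname{Re}z\le1$. Its norm is $1$ on $\operatorname{Re}z=0$. By the case $r=s$, its norm is at most $C^{s/2}$ on $\operatorname{Re}z=1$. The three lines theorem at $z=r/s$ gives $\|S^{r/2}Y\|_2\le C^{r/2}$. ∎

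Fix $0<p<\infty$. Put $q=p/2$, $\alpha=\tau(a^q)$, $\delta=\tau(d^q)$, and
$$K=\frac{L_a^q-R_d^q}{L_a-R_d}=q\int_0^1\big(tL_a+(1-t)R_d\big)^{q-1}dt,$$
$$m=\frac{\alpha^{1/q}-\delta^{1/q}}{\alpha-\delta}=\frac1q\int_0^1\big(t\alpha+(1-t)\delta\big)^{1/q-1}dt .$$
Here quotients denote divided differences, extended continuously to the diagonal. The operator $K$ is positive and invertible.

**Proposition 4.** *For $Y\in\mathcal M$ and $0<p\le2$,*
$$q\,m\,\langle KY,Y\rangle\ge c_p\|Y\|_p^2 .$$
*For $2\le p<\infty$ the reverse inequality holds.*

*Proof.* **Case $p\ge2$.** Apply Lemma 3 to $ta$ and $(1-t)d$, with $s=q$, $r=q-1$ and $u=p$. This gives
$$\langle KY,Y\rangle\le q\int_0^1\big(t\alpha^{1/q}+(1-t)\delta^{1/q}\big)^{q-1}dt\ \|Y\|_p^2=m^{-1}\|Y\|_p^2 .$$

**Case $1\le p\le2$.** The reciprocal of a divided difference is a divided difference of the inverse function. Hence
$$K^{-1}=\frac1q\int_0^1\big(tL_{a^q}+(1-t)R_{d^q}\big)^{1/q-1}dt .$$
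Apply Lemma 3 to $ta^q$ and $(1-t)d^q$, with $s=1$ and $r=1/q-1\in[0,1]$. Then $u=p'$ is the conjugate exponent, and we get $\langle K^{-1}Z,Z\rangle\le m\|Z\|_{p'}^2$ for $Z\in\mathcal M$. By Cauchy–Schwarz,
$$|\langle Y,Z\rangle|^2\le m\,\langle KY,Y\rangle\,\|Z\|_{p'}^2 .$$
Duality gives $\|Y\|_p^2\le m\langle KY,Y\rangle$.

**Case $0<p<1$.** We first prove that for all $Y\in\mathcal M$,
$$\|Y\|_p^p\le q\langle KY,Y\rangle+(1-q)(\alpha+\delta). \tag{14}$$

Put $g=a^{1/2}$, $h=d^{1/2}$ and $W=\int_0^\infty e^{-tg}Ye^{-th}\,dt\in\mathcal M$. Then $Y=gW+Wh$. (Such two-sided factorizations are also used in [12].) Set
$$G_1=g+WhW^*,\qquad G_2=h+W^*gW .$$
We have
$$\begin{pmatrix}G_1&Y\\Y^*&G_2\end{pmatrix}=\begin{pmatrix}1\\W^*\end{pmatrix}g\begin{pmatrix}1&W\end{pmatrix}+\begin{pmatrix}W\\1\end{pmatrix}h\begin{pmatrix}W^*&1\end{pmatrix}\ge0 .$$
So $G_1^{-1/2}YG_2^{-1/2}$ is a contraction. By Hölder's inequality,
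$$\|Y\|_p^p\le(\tau G_1^p)^{1/2}(\tau G_2^p)^{1/2}\le\tfrac12(\tau G_1^p+\tau G_2^p). \tag{15}$$

For positive invertible $S,S_0$, the inequality $\log x\le x-1$ applied to $S_0^{-1/2}SS_0^{-1/2}$ gives
$$\tau\log S\le\tau\log S_0+\tau\big(S_0^{-1}(S-S_0)\big).$$
For $s>0$, take $S=1+h^{1/2}W^*(s+g)^{-1}Wh^{1/2}$ and $S_0=1+h/s$. By multiplicativity of the determinant,
$$\begin{aligned}\tau\log(1+G_1/s)&=\tau\log(1+g/s)+\tau\log S\\&\le\tau\log(1+g/s)+\tau\log(1+h/s)-\tau\big(h(s+h)^{-1}\big)\\&\qquad+s\,\tau\big(W^*(s+g)^{-1}Wh(s+h)^{-1}\big).\end{aligned} \tag{16}$$

Since $0<p<1$, there is $\gamma>0$ such that the measure $d\nu=\gamma s^{p-1}ds$ on $(0,\infty)$ satisfies $\int\log(1+x/s)\,d\nu=x^p$ for all $x>0$. Differentiating, and then taking divided differences, we get
$$\int\frac{x}{s+x}\,d\nu=px^p,\qquad\int\frac{s}{(s+x)(s+y)}\,d\nu=p\,\frac{x^p-y^p}{x-y}.$$
Also $(L_g^p-R_h^p)/(L_g-R_h)=(L_g+R_h)K$. Integrating (16) against $\nu$ therefore gives
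$$\tau G_1^p\le\alpha+(1-p)\delta+p\,\langle R_h(L_g+R_h)KW,W\rangle .$$
Exchanging $g$ with $h$ and $W$ with $W^*$ gives
$$\tau G_2^p\le\delta+(1-p)\alpha+p\,\langle L_g(L_g+R_h)KW,W\rangle .$$
Insert both bounds in (15). Since $(L_g+R_h)W=Y$, we obtain (14).

The inequality of the proposition is homogeneous in $Y$, so we may assume $\|Y\|_p^p=\alpha+\delta$. Then (14) gives $\langle KY,Y\rangle\ge\alpha+\delta$. As $1/q-1>1$, convexity gives $qm\ge((\alpha+\delta)/2)^{1/q-1}$. Hence
$$qm\langle KY,Y\rangle\ge2^{1-1/q}(\alpha+\delta)^{1/q}=2^{1-2/p}\|Y\|_p^2 .\qquad∎$$

## 5. Proofs of Theorem B and Corollary C

### The inequalities

Let $A\in\mathfrak A$ with $N\ne0$, and let $q=p/2$. By (11) and Theorem A(iv),
$$\|A\|_p^p-\|D\|_p^p=\int_0^\infty q^2x^{q-1}\xi(x)\,dx>0 .$$
For $\varepsilon>0$ put $\kappa_\varepsilon(x)=q^2(x+\varepsilon)^{q-1}$. Then
$$\Gamma\kappa_\varepsilon=q^2(q-1)\,x\,(x+\varepsilon)^{q-3}\big((q+1)x+3\varepsilon\big).$$
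If $q\le1$, then $\Gamma\kappa_\varepsilon\le0$ and $\kappa_\varepsilon\le q^2x^{q-1}$. If $q\ge1$, both inequalities are reversed. So (3) gives
$$\|A\|_p^p-\|D\|_p^p\ge Q_A(\kappa_\varepsilon)\qquad(p\le2),$$
and the reverse inequality for $p\ge2$.

In Section 4 take $a=AA^*+\varepsilon$ and $d=D^*D+\varepsilon$, and write $m_\varepsilon$ for $m$. Then $Q_A(\kappa_\varepsilon)=q\langle KN,N\rangle$. By Proposition 4,
$$m_\varepsilon\big(\|A\|_p^p-\|D\|_p^p\big)\ge c_p\|N\|_p^2\qquad(p\le2),$$
and the reverse inequality holds for $p\ge2$. As $\varepsilon\to0$, we have $\alpha\to\|A\|_p^p$ and $\delta\to\|D\|_p^p$. Hence the left side tends to $\|A\|_p^2-\|D\|_p^2$.

This proves (5) and (6) on $\mathfrak A$. Since $\Phi$ is linear and contractive for $\|\cdot\|_p$ on $\mathfrak A$, it extends continuously to $H^p(\mathfrak A)$, and so do the inequalities.

### Sharpness

Inequalities (5) and (6) are unchanged when the trace is multiplied by a positive constant. We use the usual trace on $M_2$. For $0<b<1$ consider
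$$A(z)=\begin{pmatrix}1&\varepsilon z\\ \varepsilon z&b\end{pmatrix}\in H^\infty(\mathbb T)\otimes M_2 .$$
Then $\|D\|_p^p=1+b^p$ and $\|N\|_p^2=2^{2/p}\varepsilon^2$.

For $|z|=1$, the eigenvalues $\lambda_1,\lambda_2$ of $A(z)^*A(z)$ satisfy
$$\lambda_1+\lambda_2=1+b^2+2\varepsilon^2,\qquad\lambda_1\lambda_2=b^2-2b\varepsilon^2\operatorname{Re}z^2+\varepsilon^4 .$$
Near $(\lambda_1,\lambda_2)=(1,b^2)$, the quantity $\lambda_1^q+\lambda_2^q$ is a smooth function of the sum and the product. Its partial derivative with respect to the sum is $q(\lambda_1^q-\lambda_2^q)/(\lambda_1-\lambda_2)$. Since $\operatorname{Re}z^2$ has mean zero,
$$\|A\|_p^p=1+b^p+p\,\frac{1-b^p}{1-b^2}\,\varepsilon^2+O(\varepsilon^4).$$
Consequently
$$\lim_{\varepsilon\to0}\frac{\|A\|_p^2-\|D\|_p^2}{\|N\|_p^2}=\Big(\frac{1+b^p}2\Big)^{2/p-1}\frac{1-b^p}{1-b^2}.$$
This tends to $2^{1-2/p}$ as $b\to0$, and to $p/2$ as $b\to1$. So $c_p$ cannot be increased in (5) or decreased in (6).

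For triangular matrices, write $A(z)=D+zY$ and let $S_n$ be the $n\times n$ upper triangular nilpotent shift. The matrix $I_n\otimes D+S_n\otimes Y$ is upper triangular with diagonal $I_n\otimes D$. The normalized $*$-moments of $S_n$ converge to those of $z$ on $\mathbb T$. By the Weierstrass theorem, the three norms in (5) and (6), taken with normalized traces, converge to those for $A$. So the constants are also optimal for triangular matrices. ∎

### Proof of Corollary C

(a) Let $\mathcal R$ be a semifinite von Neumann algebra. Any finitely many elements of $L^p(\mathcal R)$ can be approximated by elements of a single corner $e\mathcal Re$, where $e$ has finite trace. Theorem B for $H^\infty(\mathbb T)\bar\otimes e\mathcal Re$ therefore gives (2) with $\delta_p=c_p$ for all analytic polynomials with coefficients in $L^p(\mathcal R)$.

For a general $g$ in the Hardy space and $r<1$, the function $g(rz)$ is the uniform limit on $\mathbb T$ of its Taylor polynomials. So (2) holds for $g(rz)$, and we take the supremum over $r$. The example above shows that the constant is optimal.

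(b) This is Theorem B for upper triangular matrices, together with the unitary invariance of $\|\cdot\|_p$. ∎
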